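# A short proof of the Warren–Watanabe theorem on spectra of Harris flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren and Watanabe identified the accumulation points of the spectral set of a Harris flow with the zeros of a time-reversed diffusion. We derive this from the definition of the spectral measure, using coin tossing and Itô's formula for a single real martingale. We also give short proofs of their theorems on the classical part of the noise and on Hausdorff dimension.

## 1. Definitions and main results

A *noise*, in the sense of Tsirelson ([T 3], [T 4]), is a stationary family of σ-fields $\mathcal F_{s,t}$, $s\le t$, such that $\mathcal F_{s,t}$ and $\mathcal F_{t,u}$ are independent and together generate $\mathcal F_{s,u}$. It is *classical* if it is generated by Wiener and Poisson processes. The largest classical subnoise of a noise $\mathbf N$ is written $\mathbf N^{lin}$.

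Let $b$ be a real positive definite function with $b(0)=1$. As in [WW], two cases are allowed. Either $b$ is continuous, strictly positive definite and $C^2$ away from $0$, or $b=\mathbf 1_{\{0\}}$.

**Definition 1.1.** The *Harris flow* with correlation function $b$ is the stationary, stochastically continuous family $\mathbf X=\{X_{s,t}\}_{s\le t}$ of random non-decreasing right-continuous maps of $\mathbf R$ with the following properties. Maps belonging to non-overlapping time intervals are independent, $X_{t,t}=\mathrm{id}$, and $X_{s,u}=X_{t,u}\circ X_{s,t}$ a.s. The processes $t\mapsto X_{0,t}(x)$ are continuous martingales in the filtration of the flow, and
$$d\langle X_{0,\cdot}(x),X_{0,\cdot}(y)\rangle_t=b\big(X_{0,t}(x)-X_{0,t}(y)\big)\,dt.\tag{1.1}$$

The flow exists and is unique in law ([H]), so its law is invariant under spatial translations. For $b=\mathbf 1_{\{0\}}$ it is the Arratia flow ([A]). Its noise $\mathbf N^X$ is given by $\mathcal F_{s,t}=\sigma(X_{u,v};\ s\le u\le v\le t)$. We write $L_2$ for $L_2(\mathcal F_{-\infty,\infty})$.

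An *elementary set* $J$ is a finite union of compact intervals, and $\mathcal F(J)$ is generated by the $\mathcal F_{s,t}$ with $[s,t]\subset J$.

**Definition 1.2** ([T 3]). The *spectral measure* of $\Phi\in L_2$ is the unique measure $\mu_\Phi$ on the space of compact sets $S\subset\mathbf R$ such that
$$\mu_\Phi(S\subset J)=E\big[E(\Phi\mid\mathcal F(J))^2\big]\quad\text{for every elementary }J.\tag{1.2}$$
If $\|\Phi\|_2=1$, a random set $S_\Phi$ with law $\mu_\Phi$ is called the *spectral set* of $\Phi$. For $\Phi=X_{0,1}(0)$ it is a subset of $[0,1]$ and is denoted by $S_X$.

Write $|S|$ for the cardinality of $S$ and $S^{acc}$ for its set of accumulation points. Consider the conditions
$$\int_{0+}^1\frac{dx}{1-b(x)}<\infty,\tag{1.3}$$
$$b\ \text{is non-increasing on }(0,\infty),\qquad b(\infty)=0.\tag{1.4}$$
When they hold, let $\widehat\xi$ be the reflecting diffusion on $[0,\infty)$ with generator and initial law
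$$\widehat L=\frac d{dx}\,(1-b(x))\,\frac d{dx},\qquad \mu=-db.$$
For the Arratia flow, $\mu=\delta_0$. Let $\tau$ be uniform on $[0,1]$ and independent of $\widehat\xi$, and put
$$\widetilde S=\{t\in[0,\tau]:\ \widehat\xi(\tau-t)=0\}.$$

Our subject is the main theorem of Warren and Watanabe.

**Theorem 1.1** ([WW, Th. 1.2]). *Under (1.3) and (1.4), $S_X^{acc}$ and $\widetilde S$ have the same law. For the Arratia flow, moreover, $S_X=S_X^{acc}$ a.s.*

The Arratia case is due to Tsirelson, who reached it through coalescing random walks ([T 1], [T 3]). In general, the only earlier proof known to us is that of [WW], which is also described in [T 4, Sect. 9]. It constructs the white noise driving the flow and identifies it with the classical part by martingale representation. It then builds $\rho$-correlated pairs of flows from multi-point martingale problems, lets $\rho\uparrow1$ by means of the Ornstein–Uhlenbeck semigroup, and connects the limit with $S_X$ through chaos expansions. It ends with two duality relations, proved by resolvents.

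We keep two ideas of [WW]: to study the distance between two copies of one particle, and to use the duality between $(1-b)\,d^2/dx^2$ and $\widehat L$, which is of Siegmund's type ([S]). We obtain the second copy by resampling the flow on randomly chosen short intervals. This device comes from the theory of noise sensitivity ([BKS], [T 2]).

The simplification is that the resampled flows need not be shown to converge. A single test function, inserted in Itô's formula, does the work of both the limit and the duality (Lemma 3.1). None of the constructions listed above is then needed. The proof occupies Sections 2 and 3, and it uses only (1.1), (1.2) and textbook facts on martingales and one-dimensional diffusions.

The other results of [WW] are treated in Sections 4 and 5, which play no part in the proof of Th. 1.1. For continuous $b$, let $W_{s,t}(x)$ be the $L_2$-limit of $\sum_k(X_{t_{k-1},t_k}(x)-x)$ along partitions of $[s,t]$ with vanishing mesh. This Gaussian system generates a classical subnoise $\mathbf N^W$. For a Wiener process $\beta$ starting at $0$, put
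$$A(t)=\frac12\int_0^t\frac{ds}{1-b(\beta_s)},\qquad A^{-1}(s)=\inf\{t:A(t)>s\}.$$

**Theorem 1.2** ([WW, Th. 1.1]). *Let $b$ be continuous. Then $[\mathbf N^X]^{lin}=\mathbf N^W$ and $P(|S_X|=\infty)=\frac12E[A^{-1}(1)]$. The noise $\mathbf N^X$ is classical if and only if (1.3) fails.*

**Theorem 1.3** ([WW, Cor. 1.1 and Th. 1.3]). *Assume (1.4), and that $1-b(x)\asymp|x|^\alpha$ as $x\to0$, where $0\le\alpha<1$. Put $\gamma=(1-\alpha)/(2-\alpha)$. Then the Hausdorff dimension of $S_X^{acc}$ is a.s. $\gamma$ on the event $S_X^{acc}\neq\emptyset$, which has positive probability. For every unit vector $\Phi\in L_2$, $\dim S_\Phi\le\gamma$ a.s.*

## 2. Resampling of Harris flows

Conditions (1.3) and (1.4) are not needed in this section. The *cells of order $n$* are the intervals $[(k-1)2^{-n},k2^{-n}]$, $1\le k\le2^n$.

Let $J$ be a union of such cells, and put $\theta=\mathbf 1_J$. Let $\mathbf X'$ agree with $\mathbf X$ on the cells of $J$, and with an independent copy of $\mathbf X$ on the other cells. Extend it across cells by composition, and set
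$$\xi_t=X_{0,t}(0)-X'_{0,t}(0),\qquad0\le t\le1.$$

**Lemma 2.1.** *The process $\xi$ is a continuous martingale with*
$$d\langle\xi\rangle_t=2\big(1-\theta_tb(\xi_t)\big)\,dt.\tag{2.1}$$
*On any interval contained in $J$, it is absorbed at $0$. Moreover,*
$$P(S_X\subset J)=E\int_0^1\theta_t\,b(\xi_t)\,dt.\tag{2.2}$$

*Proof.* Condition on the past at the beginning of each cell. Both $X_{0,t}(0)$ and $X'_{0,t}(0)$ are Brownian motions in the joint filtration. Their bracket grows at rate $b(\xi_t)$ on the cells of $J$, by (1.1), and at rate $0$ on the others, by independence. This gives (2.1), and shows that the right side of (2.2) equals $E[X_{0,1}(0)X'_{0,1}(0)]$. The two factors are independent and identically distributed given $\mathcal F(J)$, so (2.2) follows from (1.2).

On an interval contained in $J$, both particles are moved by the same non-decreasing maps, so $\xi$ does not change sign. A martingale of one sign stays at $0$ once it gets there. ∎

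We now choose $J$ at random, independently of the flows. Fix a finite union $F$ of cells. Let $0\le\rho<1$, and let $n$ be so large that $F$ is a union of cells of order $n$. *Each cell of order $n$ contained in $F$ is put into $J$ with probability $\rho$, independently of the others. All remaining cells of order $n$ are put into $J$.*

Lemma 2.1 holds conditionally on $J$. From now on, expectations include the average over $J$. For numbers depending on $n$ and $\rho$, we write
$$\operatorname{Lim}c_{n,\rho}=c\qquad\text{if}\qquad\lim_{\rho\uparrow1}\ \limsup_{n\to\infty}|c_{n,\rho}-c|=0.$$
By Fatou's lemma, applied twice, the bounded convergence theorem holds for $\operatorname{Lim}$.

**Lemma 2.2.** (i) *For a fixed compact $S\subset[0,1]$, $\operatorname{Lim}P(S\subset J)$ equals $1$ if $S\cap F$ is finite, and $0$ otherwise.*

(ii) *Let $h(s,x)$ be bounded and Borel, and uniformly continuous in $x$ for each $s$. Then, for fixed $\rho$,*
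$$\int_F(\rho-\theta_s)\,h(s,\xi_s)\,ds\to0\quad\text{in }L_1\text{ as }n\to\infty.$$

*Proof.* (i) If $|S\cap F|=k<\infty$, then $P(S\subset J)\ge\rho^k$. Otherwise, for any $k$, choose $k$ points of $S$ interior to $F$. For large $n$ no two of them share a cell. They then fall outside $J$ independently, each with probability at least $(1-\rho)^2$. Since $k$ is arbitrary, $P(S\subset J)\to0$ as $n\to\infty$.

(ii) Let $[s]=2^{-n}\lfloor2^ns\rfloor$. By (2.1), $E|\xi_s-\xi_{[s]}|^2\le4\cdot2^{-n}$, so we may replace $\xi_s$ by $\xi_{[s]}$. On a cell of $F$, the variable $\rho-\theta_s$ is centred and independent of everything before that cell. The contributions of the cells are therefore orthogonal. Each is bounded by $2^{-n}\sup|h|$, so their sum has second moment at most $2^{-n}\sup|h|^2$. ∎

Average (2.2) over $J$ and apply (i). Since $E|1-\theta_t|\le1-\rho$, we get
$$P(|S_X\cap F|<\infty)=\operatorname{Lim}\int_0^1E[b(\xi_t)]\,dt.\tag{2.3}$$

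## 3. Tail functions of the $\widehat L$-diffusion: The proof of Th. 1.1

Assume (1.3) and (1.4), and write $a=1-b$. The diffusion $\widehat\xi$ has scale $\int_0^xdy/a(y)$ and speed measure $dx$. Let $\widehat T^+_t$ be its semigroup, and $\widehat T^0_t$ the semigroup of the process killed at $0$. We use two standard facts (cf. [IM, Ch. 4]).

* **(D1)** Both semigroups have symmetric densities with respect to $dx$. They are thus strongly continuous contraction semigroups on $L^1(0,\infty)$, which carry an initial density to the density at time $t$. The semigroup $\widehat T^+_t$ preserves integrals.
* **(D2)** Let $G$ be the $L^1$-generator of either semigroup, and let $v\in D(G)$. Then $v$ and $av'$ are locally absolutely continuous on $(0,\infty)$, and $Gv=(av')'$. In the killed case, $v(0+)=0$.

Fact (D2) is read off from the usual formula for the resolvent,
$$(1-G)^{-1}f(x)=\varphi(x)\int_0^x\psi f\,dy+\psi(x)\int_x^\infty\varphi f\,dy.$$
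Here $\psi$ and $\varphi$ are the normalized increasing and decreasing solutions of $\widehat Lv=v$. The function $\varphi$ is bounded, and $\psi(0)=0$ in the killed case.

For $g\in L^1(0,\infty)$, define the *tail function*
$$Ig(x)=\int_{|x|}^\infty g(y)\,dy,\qquad x\in\mathbf R.$$
The map $I$ is a contraction from $L^1(0,\infty)$ into $C_0(\mathbf R)$. The key lemma says that, on tail functions, $\xi$ acts through the reflecting semigroup outside $F$ and through the killed semigroup on $F$.

**Lemma 3.1.** *Let $0\le r<t\le1$ and $g\in L^1(0,\infty)$.*

(i) *If $(r,t)\cap F=\emptyset$, then $E[Ig(\xi_t)]=E[I\widehat T^+_{t-r}g(\xi_r)]$.*

(ii) *If $[r,t]\subset F$, put $R=E[Ig(\xi_t)]-E[I\widehat T^0_{t-r}g(\xi_r)]$. For continuous $b$, $\operatorname{Lim}R=0$. For the Arratia flow with $\rho=0$, $R=0$.*

We first deduce the theorem, and then prove the lemma.

*Proof of Th. 1.1.* Let $q_t(y)$ be the probability that $\widehat\xi$, started at $y$, satisfies $\widehat\xi(t-s)\ne0$ for all $s\in F\cap[0,t]$. Conditioning on $\tau$ gives
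$$P(\widetilde S\cap F=\emptyset)=\int_0^1dt\int q_t\,d\mu.\tag{3.1}$$

Fix a non-dyadic $t\in(0,1)$ and a probability density $g$. Cut $[0,t]$ at the boundary points of $F$, obtaining $0=t_0<\dots<t_k=t$. Put $g_k=g$ and, going backwards,
$$g_{j-1}=\begin{cases}\widehat T^0_{t_j-t_{j-1}}\,g_j&\text{if }[t_{j-1},t_j]\subset F,\\[2pt] \widehat T^+_{t_j-t_{j-1}}\,g_j&\text{otherwise.}\end{cases}$$
By (D1) and the Markov property of $\widehat\xi$, the surviving mass $Ig_0(0)$ equals $\int q_t\,g\,dy$. Since $\xi_0=0$,
$$E[Ig(\xi_t)]-\int q_t\,g\,dy=\sum_{j=1}^k\Big(E[Ig_j(\xi_{t_j})]-E[Ig_{j-1}(\xi_{t_{j-1}})]\Big).\tag{3.2}$$
Lemma 3.1 applies to every term on the right.

Suppose that $b$ is continuous. Take $g=-b'$, the density of $\mu$, so that $Ig=b$. Then (3.2) gives $\operatorname{Lim}E[b(\xi_t)]=\int q_t\,d\mu$. By (2.3) and (3.1),
$$P(|S_X\cap F|<\infty)=P(\widetilde S\cap F=\emptyset).\tag{3.3}$$

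Given a compact $K\subset[0,1]$, let $F_m$ be the union of the cells of order $m$ that meet $K$. These are compact neighbourhoods of $K$ in $[0,1]$, decreasing to $K$. Hence $S_X^{acc}$ misses $K$ if and only if some $S_X\cap F_m$ is finite, and $\widetilde S$ misses $K$ if and only if it misses some $F_m$. Taking $F=F_m$ in (3.3) and letting $m\to\infty$, we get
$$P(S_X^{acc}\cap K=\emptyset)=P(\widetilde S\cap K=\emptyset).$$
These probabilities determine the law of a random compact set.

For the Arratia flow, take $\rho=0$, so that the right side of (3.2) vanishes. Let $g$ be uniform on $(0,\varepsilon)$, and let $\varepsilon\downarrow0$. Then $Ig\to b$ pointwise. The function $q_t$ is continuous on $[0,\infty)$, being the image of a bounded function under a reflected or killed heat kernel. Hence $E[b(\xi_t)]=q_t(0)$.

As $q_t(0)=0$ for $t\in F$, (2.2) and (3.1) give $P(S_X\subset J)=P(\widetilde S\cap F=\emptyset)$. For $F=F_m$, the set $J$ is the union of the cells of order $m$ that miss $K$. Letting $m\to\infty$, we get $P(S_X\cap K=\emptyset)=P(\widetilde S\cap K=\emptyset)$. Thus $S_X$ itself has the law of $\widetilde S$. The latter is a reversed Brownian zero set, and is a.s. perfect. ∎

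*Proof of Lemma 3.1.* Each expectation in the lemma is bounded in absolute value by $\|g\|_1$, whatever $n$ and $\rho$ are. We may therefore assume that $g$ lies in the dense subspace $D(G^2)$. Here $G$ generates $\widehat T=\widehat T^+$ in case (i), and $\widehat T=\widehat T^0$ in case (ii). For $r\le s\le t$, put
$$v_s=\widehat T_{t-s}g,\qquad u(s,\cdot)=Iv_s,\qquad w(s,\cdot)=IGv_s.$$
We have to compare $E[u(t,\xi_t)]$ with $E[u(r,\xi_r)]$.

The functions $u$, $w$ and $\partial_sw=-IG^2v_s$ are continuous from $[r,t]$ into $C_0(\mathbf R)$. By (D2), $av_s'$ has a limit at infinity. This limit is $0$, because $0<a\le1$ and $v_s$ is integrable. So $w=-av'_s$ for $x>0$, and hence
$$\partial_su=-w,\qquad\partial_x^2u=\frac w{1-b}\quad(x\ne0).\tag{3.4}$$

(i) Here $[r,t]\subset J$. By (2.1), (3.4) and Itô's formula, $u(s,\xi_s)$ is a local martingale until $\xi$ reaches $0$. Afterwards it is constant, since $\xi$ is absorbed and $u(s,0)=\int g\,dy$ does not depend on $s$. Being bounded and continuous, it is a martingale.

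(ii) Now $\partial_xu(s,0+)=-v_s(0+)=0$, so (3.4) integrates to
$$u(s,x)=u(s,0)+\int_0^{|x|}dy\int_0^y\frac{w(s,z)}{1-b(z)}\,dz.$$
We use the test function
$$u_\rho(s,x)=u(s,0)+\int_0^{|x|}dy\int_0^y\frac{w(s,z)}{1-\rho b(z)}\,dz.$$
In both cases of (ii), $1-\rho b$ is continuous and bounded away from $0$. Hence $u_\rho$ is $C^{1,2}$ on $[r,t]\times\mathbf R$, and $\partial_x^2u_\rho=w/(1-\rho b)$ is bounded.

To compare $u_\rho$ with $u$, consider on $(0,\infty)$ the function
$$\kappa_\rho=\frac1{1-b}-\frac1{1-\rho b}=\sum_{j\ge1}(1-\rho^j)\,b^j.$$
By (1.3) and dominated convergence, $\delta_\rho:=\int_0^1\kappa_\rho\,dz\to0$ as $\rho\uparrow1$. By (1.4), $\kappa_\rho$ is non-negative and non-increasing, so $\int_0^y\kappa_\rho\,dz\le(1+y)\delta_\rho$. With $C=\sup|w|+\sup|\partial_sw|$, it follows that
$$|u_\rho-u|+|\partial_su_\rho+w|\le C\delta_\rho\,(1+x^2).\tag{3.5}$$

Apply Itô's formula to $u_\rho(s,\xi_s)$. By (2.1), $E[\xi_s^2]\le2$. Since $\partial_xu_\rho$ grows at most linearly, the stochastic integral has mean zero, and
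$$E[u_\rho(t,\xi_t)]-E[u_\rho(r,\xi_r)]=E\int_r^t\Big(\partial_su_\rho+\frac{1-\theta_sb}{1-\rho b}\,w\Big)(s,\xi_s)\,ds.$$
Use (3.5) to replace $u_\rho$ by $u$, and $\partial_su_\rho$ by $-w$. The result is
$$\Big|\,R-E\int_r^t(\rho-\theta_s)\,\frac{b(\xi_s)\,w(s,\xi_s)}{1-\rho b(\xi_s)}\,ds\,\Big|\le9C\delta_\rho.$$

If $b$ is continuous, then $bw(s,\cdot)/(1-\rho b)\in C_0(\mathbf R)$. The expectation therefore tends to $0$ as $n\to\infty$, by Lemma 2.2 (ii), and $\operatorname{Lim}R=0$. For the Arratia flow with $\rho=0$, we have $\delta_\rho=0$, and $\theta_s=0$ on $(r,t)$. Hence $R=0$. ∎

This completes the proof of Th. 1.1.

## 4. The classical part: The proof of Th. 1.2

From here on we use three facts, valid for every noise, from Tsirelson's general theory ([T 2], [T 3], [T 4]).

* **(N1)** For each Borel family $B$ of compact sets there is an orthogonal projection $\Pi_B$ with $\mu_\Phi(B)=\|\Pi_B\Phi\|_2^2$ for all $\Phi$.
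* **(N2)** The noise is classical if and only if every $\mu_\Phi$ is carried by finite sets.
* **(N3)** The classical part is generated by the first chaos $H_1$. This is the space of those $Y\in L_2$ for which $Y=\sum_\Delta E(Y\mid\mathcal F_\Delta)$ for every finite partition of $\mathbf R$ into intervals $\Delta$.

Information passes from $S_X$ to other spectral sets by a contraction argument in the manner of [T 2, Sect. 1].

**Lemma 4.1.** *Let $\Phi=f(Y_1,\dots,Y_k)$, where $f$ is Lipschitz, $Y_i=X_{s_i,t_i}(x_i)$ and $s_i\le t_i\le s_i+1$. Such variables are dense in $L_2$. There is a constant $C$ such that, for all elementary $J$,*
$$\mu_\Phi(S\not\subset J)\le C\sum_iP(s_i+S_X\not\subset J).\tag{4.1}$$

*Proof.* Density holds because variables of the form $Y_i$ generate $\mathcal F_{-\infty,\infty}$.

Let $E_J=E(\cdot\mid\mathcal F(J))$. By (1.2), the left side of (4.1) is
$$\|\Phi-E_J\Phi\|_2^2\le\|\Phi-f(E_JY_1,\dots,E_JY_k)\|_2^2\le C\sum_i\|Y_i-E_JY_i\|_2^2.$$
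Now $Y_i=E(Z_i\mid\mathcal F_{s_i,t_i})$ with $Z_i=X_{s_i,s_i+1}(x_i)$, and this conditional expectation commutes with $E_J$. So the $i$-th term is at most $\|Z_i-E_JZ_i\|_2^2$. By invariance under shifts of time and space, this equals $P(s_i+S_X\not\subset J)$. ∎

*Proof of Th. 1.2. Step 1: the probability that $S_X$ is infinite.* Take $F=[0,1]$ in Section 2. Lemmas 2.1 and 2.2 (i) give
$$P(|S_X|=\infty)=\operatorname{Lim}\tfrac12E\langle\xi\rangle_1.$$
Write $\xi_t=\beta(\langle\xi\rangle_t)$ with a Wiener process $\beta$, and define $A_\rho$ like $A$, with $\rho b$ in place of $b$. By (2.1),
$$A_\rho(\langle\xi\rangle_1)=1+\int_0^1(\rho-\theta_s)\frac{b(\xi_s)}{1-\rho b(\xi_s)}\,ds.$$
A continuous positive definite function is uniformly continuous, so the integral tends to $0$ in $L_1$ by Lemma 2.2 (ii). Since $A_\rho^{-1}$ is $4$-Lipschitz, $E\langle\xi\rangle_1\to E[A_\rho^{-1}(1)]$ as $n\to\infty$.

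As $\rho\uparrow1$, $A_\rho(t)\to A(t)$, by Fatou's lemma and the bound $A_\rho\le A/\rho$. For $t>0$, Brownian local time is continuous and compactly supported in space, and positive at $0$. So $A$ is finite, continuous and strictly increasing under (1.3), and is infinite on $(0,\infty)$ otherwise. In both cases $A_\rho^{-1}(1)\to A^{-1}(1)$ boundedly. This proves the formula, and shows that $S_X$ is a.s. finite exactly when (1.3) fails.

*Step 2: the criterion.* Under (1.3), the noise is nonclassical by Step 1 and (N2). Suppose that (1.3) fails, and let $\Phi$ be as in Lemma 4.1. Choose $J$ at random as in Section 2, with both $[0,1]$ and $F$ replaced by an interval $[-N,N]$ containing every $[s_i,s_i+1]$. Average (4.1) over $J$ and apply Lemma 2.2 (i). We get $\mu_\Phi(|S|=\infty)=0$. By (N1) this extends to all of $L_2$, so the noise is classical by (N2).

*Step 3: the classical part.* Let $\mathcal F^W$ be the σ-field generated by $W$. Since $\mathbf N^W$ is a subnoise, conditioning on $\mathcal F^W$ commutes with conditioning on each $\mathcal F_\Delta$, and so preserves $H_1$. By (N3), it suffices to show that any $Y\in H_1$ orthogonal to $L_2(\mathcal F^W)$ is zero. The variables $Y_\Delta=E(Y\mid\mathcal F_\Delta)$ are centred, and they too are orthogonal to $L_2(\mathcal F^W)$.

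Applying (1.1) to the sums that define $W$, we find
$$\varepsilon(h)^2:=\|X_{0,h}(0)-W_{0,h}(0)\|_2^2=2E\int_0^h\big(1-b(X_{0,s}(0))\big)\,ds=o(h).$$

Let $\Phi=f(X_{s,t}(\mathbf x))$, where $f$ is bounded and Lipschitz on $\mathbf R^k$ and maps act coordinatewise. Cut $[s,t]$ into $m$ intervals $\Delta=[p,p+h]$ of equal length. Then
$$E(\Phi\mid\mathcal F_\Delta)=\int f_\Delta\big(X_{p,p+h}(\mathbf y)\big)\,P\big(X_{s,p}(\mathbf x)\in d\mathbf y\big),\qquad f_\Delta(\mathbf z)=E\big[f(X_{p+h,t}(\mathbf z))\big].$$
The $f_\Delta$ have a common Lipschitz constant, because monotonicity and the martingale property give $E|X_{p+h,t}(z)-X_{p+h,t}(z')|=|z-z'|$.

Replacing $X_{p,p+h}(\mathbf y)$ by $\mathbf y+W_{p,p+h}(\mathbf y)$ shows that $E(\Phi\mid\mathcal F_\Delta)$ lies within distance $C\varepsilon(h)$ of $L_2(\mathcal F^W)$. Therefore
$$|E[Y\Phi]|=\Big|\sum_\Delta E\big[Y_\Delta\,E(\Phi\mid\mathcal F_\Delta)\big]\Big|\le C\varepsilon(h)\sqrt m\,\|Y\|_2\to0\qquad(m\to\infty).$$
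For variables $\Phi_j$ of this kind over non-overlapping intervals,
$$E\Big[Y\prod_j\Phi_j\Big]=\sum_jE[Y\Phi_j]\prod_{i\ne j}E[\Phi_i]=0.$$
These products span a dense subspace of $L_2$, so $Y=0$. ∎

**Remark 4.1.** Under (1.3), $\xi^+=|\beta\circ A^{-1}|$ is the reflecting diffusion with generator $(1-b)\,d^2/dx^2$, started at $0$. A change of variable gives $\frac12A^{-1}(1)=\int_0^1(1-b(\xi^+_t))\,dt$. This yields the remaining expression for $P(|S_X|=\infty)$ in [WW].

## 5. Proof of Th. 1.3

As in [WW], the dimension of $\widetilde S$ comes from that of the range of a subordinator. From its first zero onwards, the zero set of $\widehat\xi$ is a translate of the closed range of its inverse local time. The Laplace exponent $\Psi(\lambda)$ of this subordinator is the reciprocal of the $\lambda$-Green function at $(0,0)$. Equivalently,
$$\Psi(\lambda)=\inf\Big\{\int_0^\infty(av'^2+\lambda v^2)\,dx:\ v(0)=1\Big\}.$$

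For large $\lambda$, put $r=\lambda^{-1/(2-\alpha)}$, so that $\lambda r=r^{\alpha-1}=\lambda^\gamma$. The choice $v=(1-x/r)^+$ gives $\Psi(\lambda)\le C\lambda^\gamma$. Conversely, if $v\ge\frac12$ on $[0,r]$, the integral is at least $\lambda r/4$. Otherwise, by the Cauchy–Schwarz inequality, it is at least $(4\int_0^rdx/a)^{-1}\asymp r^{\alpha-1}$. Thus $\Psi(\lambda)\asymp\lambda^\gamma$.

The range of a subordinator over any interval $[0,l]$, $l>0$, a.s. has dimension $\liminf_{\lambda\to\infty}\log\Psi(\lambda)/\log\lambda$ ([Ho]; [B, Ch. 5]). The event $\widetilde S\ne\emptyset$ has positive probability, since $0$ is a regular boundary. On this event the first zero a.s. comes strictly before $\tau$, so $\dim\widetilde S=\gamma$. Th. 1.1 now gives the first assertion. A compact set has only countably many isolated points, so also $\dim S_X\le\gamma$ a.s.

For general $\Phi$, we replace the hitting estimates of [WW] by the known method of intersecting with an independent random set (cf. also [T 3] in the context of noises). Let $\Phi$ be as in Lemma 4.1, and let $K$ be compact. In (4.1), take for $J$ the union of the closed dyadic intervals of length $2^{-m}$ in $[-m,m]$ that miss $K$. As $m\to\infty$, we obtain
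$$\mu_\Phi(S\cap K\ne\emptyset)\le C\sum_iP\big((s_i+S_X)\cap K\ne\emptyset\big).\tag{5.1}$$

Fix $\eta\in(\gamma,1)$ and an integer $j$. Let $\Gamma$ be the limit set of dyadic fractal percolation on $[j,j+1]$ with retention probability $2^{-\eta}$. Hawkes' theorem ([Ha]; [MP, Th. 9.5]) states that a closed subset of $[j,j+1]$ a.s. misses $\Gamma$ if its dimension is less than $\eta$, and meets $\Gamma$ with positive probability if its dimension exceeds $\eta$.

Put $K=\Gamma$ in (5.1) and average over $\Gamma$. The right side vanishes, because $\dim S_X\le\gamma<\eta$. By Fubini's theorem, $\mu_\Phi$-almost every $S$ a.s. misses $\Gamma$, and therefore satisfies $\dim(S\cap[j,j+1])\le\eta$. Letting $j$ vary and $\eta\downarrow\gamma$, we get $\mu_\Phi(\dim S>\gamma)=0$. By (N1) and density, this holds for every $\Phi\in L_2$. ∎
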